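\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\frontier}{\textsc{Frontier}}
\newcommand{\eps}{\varepsilon}

\title{Blockchain Mining Games with a Rational Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the honest majority on which Bitcoin's security rests can be replaced by a rational one. We consider mining games in which a fraction $h$ of the computational power follows the protocol, an attacker with power $p$ follows a publicly known strategy, and the remaining power belongs to small miners who only want their blocks to be paid. The attacker offers no bribes. When blocks are released immediately we determine the security region exactly. If $h\le 1/2$ and $p>h/(1+h)$, the attacker removes a block of any depth, with probability arbitrarily close to one, in every subgame-perfect equilibrium. In all other cases, every attack in every equilibrium has success probability exponentially small in the depth. When the attacker may announce a block and withhold it, the threshold drops to $(1+o(1))h^2$ as $h\to0$. In particular, without honest miners an attacker of any positive power suffices. The results hold for every sufficiently long finite horizon, and for the infinite horizon in every equilibrium in which miners accept a sufficiently large lead after the attack has ended.
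\end{abstract}

\section{Introduction}

Bitcoin is secure when most of the computational power follows the protocol \cite{Nakamoto,GKL,Dembo}. Its designer hoped that self-interest would supply this majority. A block earns a reward only if it ends up in the longest chain, so miners should want to extend that chain.

Game theory has given this hope considerable support. Kiayias, Koutsoupias, Kyropoulou and Tselekounis \cite{KKKT} formulated mining as a stochastic game. They proved that the prescribed strategy, which they call \frontier, is a Nash equilibrium if no miner has more than $36.1\%$ of the power, or $30.8\%$ when blocks can be announced and withheld. Mueller-Frank, Pan and Tamuz \cite{MPT} recently showed that a variant called inertial mining is a Nash equilibrium as long as every miner has less than half of the power.

These theorems let one miner deviate and hold everybody else to the prescribed strategy. They leave open whether the others would want to keep to it once they know what the deviator is doing. A security guarantee based on incentives has to answer this question. We answer it for small miners in both games of \cite{KKKT}. A rational majority turns out to be no substitute for an honest one. Unless the honest miners are a majority by themselves, the protocol tolerates a \emph{smaller} attacker than it would if the rational miners switched off their machines.

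\subsection{Why a rational majority gives way}

Suppose first that nobody is honest. A small attacker announces that he will mine on a fork that starts deep in the past. One expects the others to ignore him, since he has almost no chance of catching up alone.

There are, however, positions in which his fork is so far ahead that everybody accepts it. Consider a miner one block short of such a position. If he extends the fork, he is paid for sure. If he mines anywhere else, he runs a risk, because two blocks of the attacker would take the fork into the accepted region. So he extends the fork, and the accepted region is larger than we assumed. The argument can now be repeated until it reaches any depth. At every step it rests on a risk of at least $p^2$, and never on the tiny chance that the attacker wins the whole race alone.

Honest miners obstruct this process, because they put the miners who join the fork at risk as well. The attacker can respond by threatening to orphan the block of anyone who refuses to join. This threat is itself an attack on a block of depth one, so it gets stronger whenever the accepted region grows. Our analysis determines when this feedback starts, and shows that it then never stops.

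\subsection{Our results}

The attacker has power $p>0$, the honest miners have power $h\ge0$, and the rest is rational. Informally, the protocol is \emph{broken} if for all $k$ and $\eps$ some attack removes a block of depth $k$ with probability $1-\eps$ in every equilibrium. It is \emph{secure} if for every attack and every equilibrium this probability is exponentially small in $k$.

\begin{itemize}
\item In the immediate-release game the protocol is broken if
\[
h\le \frac12\qquad\text{and}\qquad p>\frac{h}{1+h},
\]
and it is secure otherwise (Theorems \ref{thm:attack} and \ref{thm:secure}). For $h<1/2$ the attack lasts $O(k+\log(1/\eps))$ blocks. Without the rational miners the threshold would be $p=h$.

\item In the strategic-release game, for $0<h\le1/4$, the protocol is broken if $p\ge h^2/(1-3h-h^2)$ and secure if $p\le h^2(1-3\sqrt h)$ (Theorems \ref{thm:sattack} and \ref{thm:ssecure}). The threshold is therefore $(1+o(1))h^2$. If $10\%$ of the power is honest, an attacker needs $9.1\%$ with immediate release, while $1.5\%$ is enough with strategic release.

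\item For $h<1/3$ the attacker does not need to know who mined which block. For $h<p^2/(1-3p+4p^2)$ he needs no threat beyond continuing to mine on his fork (Proposition \ref{prop:weak}).
\end{itemize}

The results rest on three assumptions. First, the attacker is committed to a strategy that the other miners know. Second, rational miners are individually negligible and value only block rewards; Proposition \ref{prop:finite} extends the attack to finitely many sufficiently small miners. Third, either the horizon is finite, or the equilibrium is \emph{regular}: once the attack is over, miners accept a chain that leads all others by enough blocks. Both \frontier\ and inertial mining have this last property. For the infinite horizon it cannot be dropped.

\paragraph{Open problems:} We do not know the exact threshold of the strategic-release game for fixed $h$, nor the threshold when the attacker can conceal the existence of his blocks. It would also be valuable to know how much security can be recovered by large, long-lived rational miners, or by giving the honest miners a different rule, and what remains of the attack when the attacker cannot commit.

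\subsection{Related work}

Eyal and Sirer \cite{ES} discovered that a minority miner can profit from withholding blocks. The power needed for a profitable deviation against \frontier\ was then studied in \cite{KKKT,SSZ,SNS}. Kroll, Davey and Felten \cite{KDF} and Biais et al.\ \cite{Biais} showed that mining is a coordination game with many equilibria, some of which have forks. Our statements concern all regular equilibria. The division into Byzantine, altruistic and rational participants is due to Aiyer et al.\ \cite{BAR}.

The idea that a minority can coerce rational miners by publicly committing to fork is Miller's feather-forking \cite{Miller}; see also \cite{SoK,BF}. There the threat imposes an expected loss of about $p^2$ on a miner who includes a blacklisted transaction. We use such threats to recruit the other miners to the fork itself, and we iterate. Mirkin et al.\ \cite{BDoS} introduced the announcement of a withheld block as a threat, and used it to make rational miners stop mining. We borrow this device in Section \ref{sec:strategic}.

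The work closest in spirit is that of Sarenche et al.\ \cite{Sarenche} on Ethereum. They show that a proposer who commits to excluding certain votes can obtain reorganizations without paying for them, including long ones in a subgame-perfect equilibrium. Their attacks use the proposer's control, known in advance, over the rewards of a slot. A proof-of-work miner has no such control.

Rational miners can also be recruited by payments \cite{Bonneau,LK,Zhang}. Newman \cite{Newman} gives a cheap bribery scheme with a unique subgame-perfect equilibrium, and Ford and B\"ohme \cite{FB} argue that outside incentives undermine rationality assumptions in general. Our attacker makes no payments on or off the equilibrium path. Finally, the way in which a small committed presence spreads through backward induction is familiar from the theory of reputation \cite{KW} and from the electronic mail game \cite{Rubinstein}.

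\section{The Mining Game with Rational Miners and its Variants}\label{sec:model}

We use the block tree and the two release models of \cite{KKKT}. The parameters are:
\begin{itemize}
\item the power $p>0$ of the attacker, the power $h\ge0$ of the honest miners, and the power $\rho=1-p-h\ge0$ of the rational miners;
\item the horizon $N$, which is a positive integer or $\infty$.
\end{itemize}

The blocks form a rooted tree, which is initially a path of released blocks. The height of a block is its distance from the root. Every block counts as its own ancestor and descendant. The game has $N$ phases. In each phase every miner selects a block, one miner is drawn in proportion to power, and he adds a child to the block he selected. Honest and rational miners select released blocks and release their own blocks at once. The two variants differ in what the attacker may do.

\begin{description}
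\item[Immediate-release game.] The attacker also releases his blocks at once.
\item[Strategic-release game.] A block of the attacker becomes common knowledge when it is mined, but only he can mine on it until it is released. At the end of any phase he may release any of his blocks, together with their ancestors, in an order of his choice.
\end{description}

A \emph{history} records the blocks and releases of the completed phases, and whether each block was mined by the attacker, an honest miner or a rational miner. It is common knowledge.

\begin{definition}[\frontier\ and payments]
The \emph{leader} is the released block of maximum height that was released first. The strategy \frontier\ mines on the leader and releases at once. Honest miners play \frontier. If $N<\infty$, a block is \emph{paid} if it is an ancestor of the leader at the end of the game. If $N=\infty$, it is paid if it is an ancestor of the leader in all but finitely many phases.
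\end{definition}

In both cases the paid blocks form a path from the root.

\begin{definition}[Attack]
The attacker is \emph{retired} at a history if from then on, whatever happens, he plays \frontier\ and releases none of the blocks he is withholding. An \emph{attack of length $R<\infty$} is a publicly known, possibly randomized, rule that determines his moves from the play so far, and under which he is retired at every history with $R$ phases.
\end{definition}

If $N<\infty$, every strategy of the attacker is an attack of length $N$.

The rational miners form a continuum. An individual who finds a block owns no earlier block and will find no later one, so he cares only about whether that block is paid. Subgame perfection then takes the following form.

\begin{definition}[Equilibrium]
Fix an attack. An \emph{equilibrium} assigns to every history a distribution of the rational power over the released blocks. Every block in the support must maximize the probability that a child added to it by a rational miner in the coming phase is paid.
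\end{definition}

\begin{definition}[Regular equilibrium]
The \emph{gap} of a history is the height of the leader minus the largest height of another leaf of the released tree (taken as $0$ if there is none). An equilibrium is \emph{regular} if there is a $K\ge1$ such that all rational power mines on the leader whenever the attacker is retired and the gap is at least $K$.
\end{definition}

If $N<\infty$, then \emph{every equilibrium is regular}, because the gap is bounded, and equilibria exist by backward induction. If $N=\infty$, a regular equilibrium exists for every attack. Let the rational miners play \frontier\ after phase $R$, so that all their later blocks are paid, and use backward induction for the first $R$ phases. None of our bounds depends on $K$, and the security bounds do not depend on $R$.

Some condition of this kind is necessary when $N=\infty$. Suppose that $\rho>1/2$ and that the rational miners keep to one chain, always moving to the first released child of its tip, however far behind that chain may be. It grows faster than any competitor, so all its blocks are paid. This is an equilibrium, and it defeats every attack. It does so by abandoning the longest-chain rule altogether.

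\begin{definition}[Security]
The \emph{target of depth $k$} is the $k$th block from the end of the initial path, which we assume has more than $k$ blocks. The protocol is \emph{secure} at $(p,h)$ if there is a $\lambda<1$ such that, for every $k$, horizon, attack and regular equilibrium, the target is unpaid with probability at most $\lambda^k$. It is \emph{broken} at $(p,h)$ if for every $k$ and $\eps>0$ there is an attack of some length $R$ such that, for every horizon $N\ge R$ and every regular equilibrium, the target is unpaid with probability at least $1-\eps$.
\end{definition}

Regularity enters the proofs only through the next lemma.

\begin{lemma}\label{lem:anchor}
In a regular equilibrium, consider a history at which the attacker is retired. If there is a unique deepest released block, it is paid with probability $1$. In any case, all miners mine on deepest released blocks.
\end{lemma}

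\begin{proof}
Let $w$ be the leader and $g$ the gap. The leader is the unique deepest released block exactly when $g\ge1$. We prove the first claim by downward induction on $g$. It is trivial if the game is over. If $g\ge K$, everybody mines on $w$ and the gap grows. The same then holds in all later phases, so $w$ is paid.

Let $1\le g<K$. A child of $w$ produces gap $g+1$, so it is paid with probability $1$. After any other new block $x$, the leader is still $w$. With positive probability the attacker then mines the next $K$ blocks, or all remaining ones if there are fewer. At that point the gap is at least $K$ or the game is over, and $x$ is not paid. Hence all rational miners mine on $w$, as do the other miners, and $w$ is paid.

For the second claim, a child of a deepest released block is paid with probability $1$ by the first claim. Any other new block does not become the leader. It is unpaid if the game ends or if the attacker mines the next block.
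\end{proof}

\section{The Immediate-Release Game}\label{sec:immediate}

In this section we determine for every $(p,h)$ whether the protocol is secure or broken. We write
\[
s=\min\Big\{1,\frac{p}{1-p}\Big\},\qquad r=\frac{h}{1-h}.
\]
The condition $p>h/(1+h)$ is equivalent to $s>h$.

\subsection{The protocol is broken when \boldmath$p>h/(1+h)$ and $h\le1/2$}\label{sec:attack}

\begin{theorem}\label{thm:attack}
If $h\le1/2$ and $p>h/(1+h)$, the protocol is broken in the immediate-release game. If moreover $h<1/2$, the attack can be chosen to have length $O(k+\log(1/\eps))$, with a constant that depends only on $p$ and $h$.
\end{theorem}

We build the attack from short pieces. Everything in this subsection is also valid in the strategic-release game, where the attacker can simply ignore any blocks that he is withholding.

\begin{definition}
A \emph{position} is a history together with a marked released block $w$. Its \emph{deficit} is $-1$ if $w$ is the unique deepest released block. Otherwise it is the height of the leader minus the height of $w$. The mark \emph{prevails} if, among the blocks released in this position, exactly the ancestors of $w$ are paid.

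A \emph{plan for $(j,v)$}, of length $t$, specifies a continuation strategy for the attacker from every position of deficit at most $j$, under which he retires within $t$ phases. It must guarantee that, if at least $t$ phases remain, the mark prevails with probability at least $v$ in every regular equilibrium.
\end{definition}

If we mark the parent of the target, the initial position has deficit $k$. So we are looking for a plan for $(k,1-\eps)$. A plan for $(j,v)$ is also a plan for $(j',v')$ whenever $j'\le j$ and $v'\le v$. Retiring at once is a plan for $(j,0)$ and, by Lemma \ref{lem:anchor}, for $(-1,1)$. We call these plans \emph{trivial}. The next lemma gives four ways of building new ones.

\begin{lemma}\label{lem:rules}
Let $j\ge0$ and $a\ge b$. Suppose that there are plans of length at most $t$ for $(j-1,a)$, $(j+1,b)$ and $(1,\theta)$. Then there is a plan of length at most $t+1$ for
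\begin{enumerate}
\item[(a)] $(j,\ pa+(1-p)b)$;
\item[(b)] $(j,\ (1-h)a+hb)$, if $a+b>1$;
\item[(c)] $(j,\ (1-h)a+hb)$, if $a+\theta>1$;
\item[(d)] $(j,\ (1-h)a)$, if $a+\theta>1$.
\end{enumerate}
Rules (a) and (b) do not use the third plan, and only rule (c) distinguishes honest from rational blocks.
\end{lemma}

\begin{proof}
If the deficit is $-1$, the attacker retires. Otherwise he mines on the marked block $w$ for one phase. Let $x$ be the new block. He has three responses.
\begin{itemize}
\item \emph{Advance}, used whenever $x$ is a child of $w$. He marks $x$, which gives deficit at most $j-1$, and follows the first plan. With probability at least $a$, the block $x$ is paid and the original mark prevails.
\item \emph{Persist.} He keeps the mark on $w$, which gives deficit at most $j+1$, and follows the second plan. With probability at least $b$, the block $x$ is unpaid and the original mark prevails.
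\item \emph{Punish.} He marks the block that was the leader before $x$ appeared, which gives deficit at most $1$, and follows the third plan. With probability at least $\theta$, the block $x$ is unpaid.
\end{itemize}
When $x$ is not a child of $w$, he persists in (a) and (b), and he punishes in (d). In (c) he punishes a rational block and persists after an honest one.

Since $x$ is a child of $w$ with probability at least $p$, and $a\ge b$, part (a) follows. In the other parts, a rational miner is paid with probability at least $a$ if he mines on $w$. If he mines elsewhere, he is paid with probability at most $1-b$ in (b), and at most $1-\theta$ in (c) and (d). This is less than $a$, so all rational power mines on $w$. Thus $x$ is a child of $w$ with probability at least $1-h$, and otherwise it is honest. The stated guarantees follow.
\end{proof}

Consider any family of plans that contains the trivial plans and is closed under (a) and (b). For $j\ge-1$, let $V(j)$ be the supremum of the guarantees $v$ of its plans for $(j,v)$. Then $V$ is non-increasing, takes values in $[0,1]$, and has $V(-1)=1$. For $j\ge0$ put
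\[
D_j=V(j-1)-V(j)\ge0 .
\]
We call a deficit $j\ge0$ \emph{recruiting} if
\begin{equation}\label{eq:recruit}
V(j)\ge(1-h)V(j-1)+hV(j+1),\qquad\text{or equivalently}\qquad D_j\le rD_{j+1}.
\end{equation}
In Lemma \ref{lem:rules} we can let $a$, $b$ and $\theta$ approach $V(j-1)$, $V(j+1)$ and $V(1)$. The condition $a\ge b$ is no restriction, because a plan for $(j+1,b)$ is also one for $(j-1,b)$. Hence $j$ is recruiting if $V(j-1)+V(j+1)>1$. If the family is closed under (c), then $j$ is also recruiting if $V(j-1)+V(1)>1$.

\begin{lemma}\label{lem:V}
Let $h\le1/2$.
\begin{enumerate}
\item[(i)] $V(j)\ge sV(j-1)>0$ for all $j\ge0$, and deficit $0$ is recruiting.
\item[(ii)] If $0,\dots,\ell$ are recruiting, then $1-V(1)\le(1+r)\,r^{\ell}\,(1-s)\,V(\ell)$.
\item[(iii)] If all deficits $j\ge0$ are recruiting, then $V\equiv1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rule (a), $V(j)\ge pV(j-1)+(1-p)V(j+1)$ for all $j\ge0$. So $V$ is a bounded supermartingale along the random walk that starts at $j$, steps down with probability $p$ and up otherwise, and stops at $j-1$. This walk reaches $j-1$ with probability $s$, which gives $V(j)\ge sV(j-1)$. In particular $V$ is positive. Therefore $V(-1)+V(1)>1$, and $0$ is recruiting.

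For (ii), inequality \eqref{eq:recruit} gives
\[
1-V(1)=D_0+D_1\le(1+r)D_1\le(1+r)\,r^{\ell}D_{\ell+1},
\]
and $D_{\ell+1}\le(1-s)V(\ell)$ by (i).

For (iii), since $r\le1$, the nonnegative sequence $D_j$ is non-decreasing. Its sum is at most $1$, so it vanishes.
\end{proof}

Once the attacker has a reliable plan for deficit $1$, he can use it as a threat and overcome any deficit quickly.

\begin{lemma}\label{lem:speed}
If $h<1/2$ and $V(1)=1$, then for all $k\ge1$ and $0<\eps<1$ there is a plan for $(k,1-\eps)$ of length $O(k+\log(1/\eps))$.
\end{lemma}

\begin{proof}
Fix $\bar h\in(h,1/2)$ and put
\[
\mu=\sqrt{(1-\bar h)/\bar h}>1,\qquad \nu=2\sqrt{\bar h(1-\bar h)}<1,\qquad f_t(j)=1-\mu^{j+1}\nu^t .
\]
Then $(1-\bar h)/\mu+\bar h\mu=\nu$ and $\mu\nu=2(1-\bar h)>1$. Fix a plan for $(1,\theta)$ with $\theta>1/(\mu\nu)$, and let $t_0$ be its length. We show by induction on $t$ that for every $j\ge-1$ there is a plan for $(j,f_t(j))$ of length at most $t+t_0$.

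A trivial plan suffices if $j=-1$ or $f_t(j)\le0$, and the latter covers $t=0$. Otherwise $\mu^{j+1}\nu^t<1$. Put $a=f_{t-1}(j-1)$ and $b=f_{t-1}(j+1)\le a$. Then $a>1-1/(\mu\nu)>1-\theta$, so rule (c) applies. Its guarantee is
\[
(1-h)a+hb\ \ge\ (1-\bar h)a+\bar hb\ =\ f_t(j).
\]
It remains to take the least $t$ with $\mu^{k+1}\nu^t\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attack}]
Take the family generated from the trivial plans by (a), (b) and (c). Deficit $0$ is recruiting. Suppose that $0,\dots,\ell$ are. Since $r\le1$, $1+r=1/(1-h)$ and $s>h$, Lemma \ref{lem:V} gives
\begin{equation}\label{eq:key}
1-V(1)\ \le\ \frac{1-s}{1-h}\,V(\ell)\ <\ V(\ell).
\end{equation}
So $\ell+1$ is recruiting by rule (c). By induction all deficits are recruiting, and $V\equiv1$. Lemma \ref{lem:speed} gives the bound on the length.
\end{proof}

The guarantees above count only plays in which the attacker never punishes and the deficit reaches $-1$. In these plays all his blocks are paid, so the attack costs him no block rewards.

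\subsection{The protocol is secure in all other cases}

\begin{theorem}\label{thm:secure}
If $h>1/2$, the protocol is secure in both games. If $p\le h/(1+h)$, it is secure in the immediate-release game, with $\lambda=s$. In the latter case, for every attack and regular equilibrium, rational miners always mine on deepest blocks.
\end{theorem}

Fix an attack and a regular equilibrium. Let $R$ be the smaller of the length of the attack and the horizon. For a released block $u$ other than the root, let $F(u)$ be the probability that $u$ is unpaid, given the current history. The \emph{margin} of $u$ is the largest height of a released descendant of $u$, minus the largest height of a block, released or not, that does not descend from $u$. The target starts with margin $k$. When the margin is positive, all deepest released blocks descend from $u$. We therefore have
\begin{equation}\label{eq:base}
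F(u)=0\quad\text{if the margin of $u$ is positive and at least $R$ phases have been played.}
\end{equation}
Indeed, either the game is over, or by Lemma \ref{lem:anchor} the next block extends a deepest released block and is paid.

\begin{proof}[Proof of Theorem \ref{thm:secure}]
Let $h>1/2$. While the margin of the target is positive, an honest block raises it by at least $1$, and any other phase lowers it by at most $1$. By the gambler's ruin bound, it reaches $0$ with probability at most $((1-h)/h)^k$. If it never does, the target is paid.

Now let $s\le h$, and put
\[
\varphi_j=\frac{1-h}{1-hs}\,s^j\qquad(j\ge0).
\]
This sequence is positive and decreasing, and it satisfies
\begin{equation}\label{eq:phi}
\varphi_j=p\varphi_{j-1}+(1-p)\varphi_{j+1}\ \ (j\ge1),\qquad
\varphi_0=1-h+h\varphi_1,\qquad
\varphi_1\le h(1-\varphi_1).
\end{equation}
The last inequality is equivalent to $s(1-h)\le h(1-s)$, that is, to $s\le h$. We prove the following statements for all histories, by backward induction on the number of phases played.
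\begin{enumerate}
\item If the game is not over, rational miners mine on deepest blocks.
\item If $u$ has margin $j\ge1$, then $F(u)<\varphi_j$.
\item If the leader descends from $u$, then $F(u)\le\varphi_0$.
\end{enumerate}
After $R$ or more phases, the first statement is Lemma \ref{lem:anchor} and the second is \eqref{eq:base}. For the third, either the game is over and $F(u)=0$, or an honest next block gives $u$ a positive margin, so that $F(u)\le1-h\le\varphi_0$.

Consider an earlier history. A child of a deepest block has margin $1$, so it is unpaid with probability less than $\varphi_1$. Any other new block $x$ leaves the leader unchanged. If the game then ends, $x$ is unpaid. Otherwise, with probability $h$ the next block is an honest child of the leader. That block has margin $1$, and if it is paid then $x$ is not. So $x$ is unpaid with probability at least $h(1-\varphi_1)\ge\varphi_1$. This proves the first statement.

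Let $u$ have margin $j\ge1$. By the first statement, an honest or rational block raises the margin to $j+1$. A block of the attacker leaves the margin at least $j-1$, and the leader still descends from $u$. Hence $F(u)<p\varphi_{j-1}+(1-p)\varphi_{j+1}=\varphi_j$.

Finally, if the leader descends from $u$, an honest block gives $u$ a positive margin. Hence $F(u)\le1-h+h\varphi_1=\varphi_0$. This completes the induction. The target is unpaid with probability less than $\varphi_k\le s^k$.
\end{proof}

\subsection{Weaker attackers and finitely many miners}

Call an attack \emph{blind} if it does not depend on whether blocks are honest or rational. Call it \emph{stubborn} if it is built from the trivial plans by rules (a) and (b) alone. A stubborn attacker just mines on the tip of one fork until he retires.

\begin{proposition}\label{prop:weak}
If $h<1/3$ and $p>h/(1+h)$, the protocol is broken by blind attacks. If $h<p^2/(1-3p+4p^2)$, it is broken by stubborn attacks.
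\end{proposition}

\begin{proof}
If $p\ge1/2$, then $s=1$, and the random walk argument of Lemma \ref{lem:V}(i) gives $V\equiv1$ from rule (a) alone. So let $p<1/2$. Then $h<1/2$ under either hypothesis. We assume that $0,\dots,\ell$ are recruiting and show that $\ell+1$ is, which suffices by Lemma \ref{lem:V}. By \eqref{eq:recruit},
\begin{equation}\label{eq:sum}
1-V(\ell)=D_0+\dots+D_\ell\le\frac{r}{1-r}\,D_{\ell+1}=\frac{h}{1-2h}\,D_{\ell+1}.
\end{equation}

For blind attacks, take the family generated by (a), (b) and (d). Inequality \eqref{eq:key} gives $V(\ell)+V(1)>1$. By rule (d), $V(\ell+1)\ge(1-h)V(\ell)$, that is, $D_{\ell+1}\le hV(\ell)$. Substituting in \eqref{eq:sum} and using $h<1/3$, we get
\[
V(\ell)\ge\frac{1-2h}{(1-h)^2}=1-r^2>\frac34,\qquad V(1)\ge V(\ell+1)>\frac23\cdot\frac34=\frac12 .
\]
So rule (d) applies at deficit $\ell+2$ as well, and $V(\ell+2)\ge(1-h)V(\ell+1)>1/3$. Now $V(\ell)+V(\ell+2)>1$, and $\ell+1$ is recruiting by rule (b).

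For stubborn attacks, take the family generated by (a) and (b). The hypothesis is equivalent to $h(1-s)<s^2(1-2h)$. By \eqref{eq:sum} and Lemma \ref{lem:V}(i),
\[
1-V(\ell)\le\frac{h(1-s)}{1-2h}\,V(\ell)<s^2V(\ell)\le V(\ell+2).
\]
Again $\ell+1$ is recruiting by rule (b).
\end{proof}

Every comparison in Lemma \ref{lem:rules} is strict, so the attack does not depend on the idealization of a continuum. Suppose instead that there are finitely many rational miners, each of power at most $\delta$, and that each maximizes the expected number of his paid blocks, past and future. Histories now record identities. In each phase the successful miner is drawn first and then chooses the parent of his block.

\begin{proposition}\label{prop:finite}
Fix an initial path of $n_0$ blocks, a plan for $(k,v)$ built from the trivial plans by Lemma \ref{lem:rules}, and a finite horizon $N$ at least as large as its length. For all sufficiently small $\delta$, in every subgame-perfect equilibrium the target is unpaid with probability at least $v-N(n_0+N)\delta$.
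\end{proposition}

\begin{proof}
Put $\eta=(n_0+N)\delta$. At every history, the rational miners who already own a block have total power at most $\eta$. Any other rational miner expects at most $N\delta\le\eta$ later blocks. So when he is drawn, he chooses a parent whose payment probability is within $\eta$ of the best. Let $\sigma>0$ be the minimum of $p$ and of the finitely many slacks $a+b-1$ and $a+\theta-1$ used in building the plan. Take $\delta$ so small that $(2N+1)\eta<\sigma$.

We show by induction on the number $n$ of remaining phases that each plan in the construction loses at most $n\eta$ of its guarantee. This is clear for $n=0$, where only trivial plans apply, and the step for rule (a) is immediate. In rules (b)--(d), the induction hypothesis shows that mining on the marked block beats every alternative by at least $\sigma-2N\eta>\eta$. The same holds for the plan for $(-1,1)$. There a child of the marked block is paid with probability at least $1-N\eta$. Any other block is paid with probability at most $1-p+N\eta$, because the game ends or the attacker mines next with probability $p$. In each case all but $\eta$ of the rational power mines on the marked block. The current phase therefore adds at most $\eta$ to the loss.
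\end{proof}

\section{The Strategic-Release Game}\label{sec:strategic}

With immediate release, a small unaided attacker orphans a fresh block with probability about $p$, and recruitment starts when this exceeds the risk $h$ of joining him. A withheld block is a much stronger threat. It remains usable until an honest miner finds a block, which takes about $1/h$ phases, and during that time the rational miners can be made to work on the fork. This raises the probability from $p$ to about $p/h$, and lowers the threshold to about $h^2$.

\subsection{The protocol is broken when \boldmath$p\ge h^2/(1-3h-h^2)$}

\begin{theorem}\label{thm:sattack}
If $0<h\le1/4$ and $p\ge h^2/(1-3h-h^2)$, the protocol is broken in the strategic-release game. The attack can be chosen to have length $O(k+\log(1/\eps))$. Alternatively, it can be chosen to be blind.
\end{theorem}

The case $h=0$ is covered by Section \ref{sec:attack}. We need one new plan.

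\begin{lemma}\label{lem:seed}
Let $0<h\le1/4$. In the strategic-release game there is a blind plan for $(1,\theta_0)$, where
\[
\theta_0=\frac{p(1-h)(1-2h)}{p+h}.
\]
\end{lemma}

\begin{proof}
Rule (a) gives plans for $(0,p)$ and then for $(1,p^2)$. Rule (b) with $a=1$ and $b=p^2$ now gives a blind plan $\Pi$ for $(0,1-h)$. Let $J\ge1$ be the largest integer with $(1-h)^J>h$. The new plan has two stages. In both, the mark moves to any newly mined and released child of the marked block, and the attacker retires as soon as the deficit is $-1$.

In the first stage the attacker mines on the leader. If he finds no block within $J$ phases, he retires. If he first finds a block $z$ in phase $\tau\le J$, he withholds it and starts the second stage. At that moment the deficit is at most $\tau$, and $z$ is one level above the leader.

In the second stage he mines on the marked block and releases what he finds. If some block $x$ is mined anywhere else, he releases $z$, marks it, and follows $\Pi$. The height of the leader does not change during this stage before $x$ appears. So $z$ is then a deepest released block, and the new deficit is at most $0$. Since $x$ is not an ancestor of $z$, it is paid with probability at most $h$. The stage ends within $J+1$ phases, so the plan has finite length.

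We claim that in the second stage, at deficit $j\le J$, the mark prevails with probability at least $(1-h)^{j+1}$. For $j=-1$ this is Lemma \ref{lem:anchor}. For $j\ge0$, a child of the marked block prevails, and so is paid, with probability at least $(1-h)^j>h$ by induction. Hence all rational power mines on the marked block. The next block is therefore its child with probability at least $1-h$, which proves the claim.

Put $q=(1-p)(1-h)$. If the deficit reaches $-1$ during the first stage, the mark prevails with probability $1$. Conditioning on the phase $\tau$ of the attacker's first block, we see that the mark prevails with probability at least
\[
\sum_{\tau=1}^{J}p(1-p)^{\tau-1}(1-h)^{\tau+1}=p(1-h)^2\,\frac{1-q^J}{1-q}.
\]
We have $1-q\le p+h$, and $q^J\le(1-h)^J\le h/(1-h)$ by the choice of $J$. So this quantity is at least $\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sattack}]
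The inequality $\theta_0>h/(1+h)$ is equivalent to $p(1-3h-h^2+2h^3)>h^2$, which follows from the hypothesis. Take the family generated by (a), (b) and (c) from the trivial plans and the plan of Lemma \ref{lem:seed}. Then $V(1)>h/(1+h)$.

Suppose that $0,\dots,\ell$ are recruiting. We claim that $V(\ell)+V(1)>1$. For $\ell=0$, inequality \eqref{eq:recruit} gives
\[
V(0)+V(1)\ge1-h+(1+h)V(1)>1 .
\]
For $\ell\ge1$, Lemma \ref{lem:V}(ii) and $r\le1/3$ give $1-V(1)\le(1+r)\,r\,V(\ell)<V(\ell)$. Hence $\ell+1$ is recruiting by rule (c). It follows that $V\equiv1$, and Lemma \ref{lem:speed} bounds the length.

For a blind attack, use rule (d) in place of (c). The proof of Proposition \ref{prop:weak} shows that $V(\ell)+V(1)>1$ again makes $\ell+1$ recruiting.
\end{proof}

\subsection{The protocol is secure when \boldmath$p\le h^2(1-3\sqrt h)$}

\begin{theorem}\label{thm:ssecure}
If $p\le h^2(1-3\sqrt h)$, the protocol is secure in the strategic-release game.
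\end{theorem}

We use $R$, $F$ and the margin as in Section \ref{sec:immediate}. The \emph{reserve} of the attacker is the largest height of any block minus the height of the leader. We allow the rational miners to do anything while the reserve is positive, and we show that they mine on deepest blocks when it is zero.

Put $\xi=\sqrt h$. Since $p>0$, the hypothesis implies $0<\xi<1/3$. Define
\[
\lambda=\frac{1-h}{1-2\xi^3},\qquad y=\frac{p}{1-\lambda}.
\]
Then $\xi<\lambda<1$ and $1-\lambda\ge h(1-2\xi)$. Since $(1-3\xi)(1+\xi^2)<1-2\xi$, we obtain
\begin{equation}\label{eq:y}
y\le h\,\frac{1-3\xi}{1-2\xi}<\frac{h}{1+h}<\xi\lambda .
\end{equation}
For integers $j,m\ge0$ we use the potential
\[
\psi(j,m)=
\begin{cases}
\lambda^j\,\xi^{1-m}&\text{if } m\ge1,\\
y\,\lambda^{j-1}&\text{if } m=0,\ j\ge1,\\
1&\text{if } m=0,\ j=0.
\end{cases}
\]
By \eqref{eq:y}, $\psi$ is non-increasing in $j$ and non-decreasing in $m$, and
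\begin{equation}\label{eq:psi}
\psi(j,m-1)\le\xi\,\psi(j,m)\qquad\text{for }j,m\ge1 .
\end{equation}

\begin{lemma}\label{lem:potential}
For every attack, regular equilibrium and history, if a released block $u$ has margin $j\ge0$ and the reserve is $m$, then $F(u)\le\psi(j,m)$.
\end{lemma}

\begin{proof}
The bound is trivial for $j=0$, because $\psi(0,m)\ge1$. After $R$ or more phases it follows from \eqref{eq:base}. We proceed by backward induction on the number of phases played. Releasing blocks never lowers a margin and never raises the reserve. So we may apply the induction hypothesis with the values of $j$ and $m$ that hold just after a block is mined, before the attacker releases anything.

We first show that if $m=0$, rational miners mine on deepest released blocks. A child of such a block has margin $1$ and leaves the reserve at $0$, so it is unpaid with probability at most $y$. Any other new block $x$ leaves the leader and the reserve unchanged, whatever the attacker then releases. If the game ends, $x$ is unpaid. Otherwise, with probability $h$ the next block is an honest child of the leader, with margin $1$ and reserve $0$. If that block is paid, $x$ is not. So $x$ is unpaid with probability at least $h(1-y)$, which exceeds $y$ by \eqref{eq:y}.

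Now let $u$ have margin $j\ge1$, and consider the next block.
\begin{itemize}
\item A block of the attacker that descends from $u$ keeps the margin and raises the reserve by at most $1$. Any other block of his is no higher than the leader, so it keeps the reserve and lowers the margin by at most $1$. The new potential is at most $\max\{\psi(j,m+1),\psi(j-1,m)\}$.
\item An honest block leads to margin $j+1$ and reserve $\max\{m-1,0\}$.
\item If $m=0$, a rational block leads to margin $j+1$ and reserve $0$. If $m\ge1$, it does not raise the reserve and lowers the margin by at most $1$.
\end{itemize}
For $m=0$, both $\psi(j,1)$ and $\psi(j-1,0)$ are at most $\lambda^{j-1}$. Since $p=y(1-\lambda)$, we get
\[
F(u)\le p\lambda^{j-1}+y\lambda^{j}=y\lambda^{j-1}=\psi(j,0).
\]
For $m\ge1$ we use \eqref{eq:psi}, $\xi<\lambda$, $p\le\xi^4$ and $\rho\le1-h$ to get
\[
\frac{F(u)}{\psi(j,m)}\le\frac p\xi+h\xi+\frac\rho\lambda\le\xi^3+\xi^3+(1-2\xi^3)=1. \qedhere
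\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ssecure}]
Initially the target has margin $k$ and the reserve is $0$. By Lemma \ref{lem:potential} and \eqref{eq:y}, it is unpaid with probability at most $y\lambda^{k-1}\le\lambda^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BAR} A.~S. Aiyer, L.~Alvisi, A.~Clement, M.~Dahlin, J.-P. Martin, and C.~Porth. BAR fault tolerance for cooperative services. In \emph{SOSP}, 2005.

\bibitem{BF} Z.~Avarikioti, P.~K\c{e}dzior, T.~Lizurej, and T.~Michalak. Bribe \& Fork: Cheap PCN bribing attacks via forking threat. In \emph{AFT}, 2024.

\bibitem{Biais} B.~Biais, C.~Bisi\`ere, M.~Bouvard, and C.~Casamatta. The blockchain folk theorem. \emph{Review of Financial Studies}, 32(5):1662--1715, 2019.

\bibitem{Bonneau} J.~Bonneau. Why buy when you can rent? Bribery attacks on Bitcoin-style consensus. In \emph{Financial Cryptography Workshops}, 2016.

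\bibitem{SoK} J.~Bonneau, A.~Miller, J.~Clark, A.~Narayanan, J.~A. Kroll, and E.~W. Felten. SoK: Research perspectives and challenges for Bitcoin and cryptocurrencies. In \emph{IEEE Symposium on Security and Privacy}, 2015.

\bibitem{Dembo} A.~Dembo, S.~Kannan, E.~N. Tas, D.~Tse, P.~Viswanath, X.~Wang, and O.~Zeitouni. Everything is a race and Nakamoto always wins. In \emph{CCS}, 2020.

\bibitem{ES} I.~Eyal and E.~G. Sirer. Majority is not enough: Bitcoin mining is vulnerable. In \emph{Financial Cryptography}, 2014.

\bibitem{FB} B.~Ford and R.~B\"ohme. Rationality is self-defeating in permissionless systems. arXiv:1910.08820, 2019.

\bibitem{GKL} J.~Garay, A.~Kiayias, and N.~Leonardos. The Bitcoin backbone protocol: Analysis and applications. In \emph{EUROCRYPT}, 2015.

\bibitem{KKKT} A.~Kiayias, E.~Koutsoupias, M.~Kyropoulou, and Y.~Tselekounis. Blockchain mining games. In \emph{EC}, 2016. arXiv:1607.02420.

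\bibitem{KW} D.~M. Kreps and R.~Wilson. Reputation and imperfect information. \emph{Journal of Economic Theory}, 27(2):253--279, 1982.

\bibitem{KDF} J.~A. Kroll, I.~C. Davey, and E.~W. Felten. The economics of Bitcoin mining, or Bitcoin in the presence of adversaries. In \emph{WEIS}, 2013.

\bibitem{LK} K.~Liao and J.~Katz. Incentivizing blockchain forks via whale transactions. In \emph{Financial Cryptography Workshops}, 2017.

\bibitem{Miller} A.~Miller. Feather-forks: Enforcing a blacklist with sub-50\% hash power. Bitcointalk forum post, 2013.

\bibitem{BDoS} M.~Mirkin, Y.~Ji, J.~Pang, A.~Klages-Mundt, I.~Eyal, and A.~Juels. BDoS: Blockchain denial-of-service. In \emph{CCS}, 2020. arXiv:1912.07497.

\bibitem{MPT} M.~Mueller-Frank, M.~Pan, and O.~Tamuz. Decentralized equilibrium for Bitcoin mining. arXiv:2604.06092, 2026.

\bibitem{Nakamoto} S.~Nakamoto. Bitcoin: A peer-to-peer electronic cash system. 2008.

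\bibitem{Newman} S.~H. Newman. Decentralization cheapens corruptive majority attacks. In \emph{AFT}, 2023. arXiv:2310.01546.

\bibitem{Rubinstein} A.~Rubinstein. The electronic mail game: Strategic behavior under ``almost common knowledge''. \emph{American Economic Review}, 79(3):385--391, 1989.

\bibitem{SNS} A.~Sakurai, T.~Nakai, and K.~Shudo. Near-tight theoretical bounds for incentive compatibility in Bitcoin mining. arXiv:2607.24415, 2026.

\bibitem{SSZ} A.~Sapirshtein, Y.~Sompolinsky, and A.~Zohar. Optimal selfish mining strategies in Bitcoin. In \emph{Financial Cryptography}, 2016.

\bibitem{Sarenche} R.~Sarenche, E.~N. Tas, B.~Monnot, C.~Schwarz-Schilling, and B.~Preneel. Commitment attacks on Ethereum's reward mechanism. arXiv:2407.19479, 2024.

\bibitem{Zhang} H.~Zhang, M.~Bastankhah, L.-H. Merino, V.~Estrada-Gali\~nanes, and B.~Ford. Breaking blockchain rationality with out-of-band collusion. arXiv:2305.00554, 2023.

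\end{thebibliography}

\end{document}
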